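\documentclass[11pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage[margin=1.3in]{geometry}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\corank}{\operatorname{corank}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the Borisov--Wang theorem]{A short proof of the Borisov--Wang theorem on Clifford-stringy Euler characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generic system of $n$ quadrics in $\Pp^{2n-1}$ determines a complete intersection and a determinantal double cover of $\Pp^{n-1}$. Borisov and Wang defined a Clifford-stringy Euler characteristic of the double cover and showed that it equals the Euler characteristic of the complete intersection. The hard part of their theorem is the evaluation of the local contributions of singular points. We give a short proof, for all $n$, in which this evaluation reduces to two telescoping sums for one explicit product.
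\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}\label{intro}

Two Calabi-Yau varieties with a common mirror are called double mirrors. They are expected to have equivalent derived categories and equal Hodge numbers. When one of them is singular or non-commutative, part of the problem is to decide what its Hodge numbers, or even its Euler characteristic, should be.

\medskip
Intersections of quadrics give a basic example. Let $V$ be a complex vector space of dimension $2n$ and let $W\subset\Sym^2V^*$ be a generic subspace of dimension $n$. Let $Y\subset \Pp V$ be the common zero locus of the forms in $W$, and let $Z\to\Pp W$ be the double cover branched along the degenerate forms. Kuznetsov \cite{Ku} identified the derived category of $Y$ with that of a sheaf of even Clifford algebras on $\Pp W$, which can be regarded as a non-commutative resolution of $Z$. Borisov and Wang \cite{BW} found that Batyrev's stringy Euler characteristic \cite{Ba} of $Z$ is nevertheless different from $\chi(Y)$ in general. By altering some discrepancies of an explicit resolution of $Z$, they obtained an invariant $\chi_{cst}(Z)$, recalled in Definition \ref{cst}, with the following property \cite[Theorem 7.2]{BW}.

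\bigskip
{\bf Theorem \ref{main}} (Borisov--Wang){\bf .} For every $n\geq1$ and generic $W$,
$$\chi_{cst}(Z)=\chi(Y).$$

\medskip
Analogous comparisons for Pfaffian varieties are due to Borisov and Libgober \cite{BL} and, with modified discrepancies, to Han \cite{Han}. Lyu and Zhang \cite{LZ} and Doan \cite{Do} have computed topological zeta functions of symmetric determinants from the same strata of complete quadrics that appear below. Their sums do not involve the double cover or its modified discrepancies. The only proof of Theorem \ref{main} that we know of is the original one.

\medskip
The difficulty is to show that a form of corank $t$ contributes $1$ to $\chi_{cst}(Z)$ if $t$ is odd and $2$ if $t$ is even. In \cite[Section 6]{BW} the contributions of odd corank are extended to a sequence of rational functions $\delta[j,a]$. Each $\delta[j+1,a]$ is expressed through five earlier values with shifted or reflected arguments, and a closed formula is checked against this relation. A further recursion handles even corank.

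\medskip
Our proof needs none of these steps. We write the contribution as a sum over chains of nested segments, and we let $b_{ij}$ be the total weight of the chains that end with $[i,j]$. Removing the last segment gives a linear recursion for $b_{ij}$. The new observation is that the product
$$
\frac{(i+1+\eps)(i+3+\eps)\cdots(j-1+\eps)}{(i+\eps)(i+2+\eps)\cdots(j+\eps)}
$$
satisfies this recursion modulo $\eps^2$, and that its coefficient of $\eps$ is $-b_{ij}$. This follows from two telescoping sums, and the same two sums then give the values $1$ and $2$.

\medskip
The passage to local contributions and the final count on the universal quadric follow \cite{BW}. We prove both, shortening them by counting torus fixed points, so that only definitions are assumed from that paper. The fixed points on complete quadrics are well known, see \cite{St} and \cite[Section 3]{LZ}. Differentiating in a parameter to get a second solution of a linear equation is the classical device of Frobenius; see \cite{PS} for a similar use of derivatives in identities with harmonic sums.

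\medskip
Section \ref{setup} recalls the resolution of $Z$ and the definition of $\chi_{cst}(Z)$. Section \ref{local} expresses the local contributions through chains, and Section \ref{eval} evaluates them. Theorem \ref{main} is deduced in Section \ref{global}, and Section \ref{comments} collects a few comments. Appendix \ref{fan} describes the toric model of the resolution.

\section{The resolution and the Clifford-stringy Euler characteristic.}\label{setup}

In this section we recall the construction of \cite{BW} and state the two general facts about Euler characteristics that we use.

\medskip
\emph{Throughout the paper, $i,j,m$ denote odd positive integers and $r$ denotes an even positive integer. This applies in particular to indices of sums and products.}

\subsection{Complete quadrics.}\label{cq}
A complete quadric on $V$ is a flag $0=F^0\subsetneq\dots\subsetneq F^l=V$ with a nondegenerate quadratic form, up to scaling, on each successive quotient. Complete quadrics form a smooth projective variety. It maps to $\Pp\Sym^2V^*$ by viewing the form on $V/F^{l-1}$ as a form on $V$ with radical $F^{l-1}$. For $1\leq s<2n$, the flags with a member of dimension $s$ form a divisor $D_s$. These divisors have simple normal crossings, and the determinant vanishes to order $s$ along $D_s$. See \cite{Va,Th} for these classical facts.

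Let $\pi:\widehat{\Pp W}\to\Pp W$ be the restriction of this map to the preimage of $\Pp W$. As $W$ is generic, $\widehat{\Pp W}$ is smooth and the restricted divisors, still denoted by $D_s$, have simple normal crossings. We write $D_I^\circ$ for the set of points that lie on $D_s$ exactly when $s\in I$.

\subsection{Resolution of the double cover.}\label{resol}
Normalizing the pullback of $Z$ gives a double cover $\rho:\widehat Z\to\widehat{\Pp W}$ branched along the $D_s$ with $s$ odd. Consider a point of $D_I^\circ$, and let $T$ be the set of odd elements of $I$. If $T=\emptyset$, the point has two preimages, both smooth. Otherwise it has one preimage, near which $\widehat Z$ is analytically the product of a smooth germ and the germ at the origin of the toric variety
$$X_T=\Big\{y^2=\prod_{i\in T}x_i\Big\}.$$
The resolution $\mu:\widetilde Z\to\widehat Z$ of \cite{BW} is given in these charts by a smooth fan $\Sigma_T$, which is described by the following notion.

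\begin{definition}\label{chain}
A \emph{chain} $C$ is a strictly increasing finite sequence of segments $[i,j]$ that starts with a one-point segment $[m,m]$, and in which each step moves exactly one endpoint. We denote the set of all its endpoints by $T(C)$. Thus $C$ has $|T(C)|$ segments.
\end{definition}

The rays of $\Sigma_T$ are indexed by the segments $[i,j]$ with $i\leq j$ in $T$, and its maximal cones correspond to the chains $C$ with $T(C)=T$; see Appendix \ref{fan}. Let $\widetilde E_{[i,j]}\subset\widetilde Z$ be the divisor given by the ray $[i,j]$, and let $\widetilde E_r$ be the preimage of $D_r$. The divisor $\widetilde E_{[i,i]}$ is called $\widetilde E_i$ in \cite{BW}.

\subsection{The invariant.}
We write $\chi$ for the Euler characteristic with compact support. For a constructible function $g:X\to\Qq$ put $\int_Xg\,d\chi=\sum_{c\in\Qq}c\,\chi(g^{-1}(c))$. The following facts are standard.
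\begin{itemize}
\item[(A)] For a morphism $X\to X'$ of complex projective varieties, $\int_Xg\,d\chi$ can be computed by integrating over the fibers and then integrating the resulting constructible function over $X'$, see \cite{Mac}.
\item[(B)] If an algebraic torus acts on a complex quasi-projective variety, then the variety and its fixed locus have the same Euler characteristic, see \cite{BB}.
\end{itemize}

\begin{definition}[{\cite[Definitions 3.8 and 3.10]{BW}}]\label{cst}
The modified discrepancies $a_\diamondsuit$ of the divisors $\widetilde E_\diamondsuit$ are given by
$$
1+a_r=\frac{r^2}{2},\qquad 1+a_{[i,j]}=\frac{c_{ij}}2,\qquad\text{where}\quad c_{ij}=i^2+j^2+3(j-i).
$$
For $z\in\widetilde Z$, let $\psi(z)$ be the product of $(1+a_\diamondsuit)^{-1}$ over all $\widetilde E_\diamondsuit$ that contain $z$. The Clifford-stringy Euler characteristic of $Z$ is
$$\chi_{cst}(Z)=\int_{\widetilde Z}\psi\,d\chi .$$
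\end{definition}

Splitting the integral over the strata of $\bigcup\widetilde E_\diamondsuit$ gives the sum by which $\chi_{cst}(Z)$ is written in \cite{BW}.

\section{The local contributions as sums over chains.}\label{local}

In this section we fix $q\in\Pp W$ of corank $t\geq0$ and find a formula for its local contribution
$$\chi_t=\int_{(\pi\rho\mu)^{-1}(q)}\psi\,d\chi .$$
The formula will show that this number depends only on $t$. Call $I\subseteq\{1,\dots,t\}$ \emph{admissible} if its complement in $\{1,\dots,t\}$ contains neither $t$ nor two consecutive integers.

\begin{lemma}\label{strata}
The Euler characteristic of $D_I^\circ\cap\pi^{-1}(q)$ is $t!\,2^{|I|-t}$ for admissible $I$ and zero for all other $I$.
\end{lemma}

\begin{proof}
The fiber $\pi^{-1}(q)$ consists of the complete quadrics on the radical $\Cc^t$ of $q$, and $I$ lists the dimensions of the nonzero members of the flag in $\Cc^t$. Apply (B) to the diagonal torus. A fixed point is a coordinate flag with a monomial form on each quotient. A quadratic monomial is nondegenerate only if it is $x_a^2$ on a line or $x_ax_b$, $a\neq b$, on a plane. So the fixed points are the ordered partitions of the $t$ coordinates into blocks of size one or two, and $I$ is the set of partial sums of the block sizes. Such partitions exist exactly when $I$ is admissible. They then have $t-|I|$ blocks of size two, so there are $t!/2^{t-|I|}$ of them.
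\end{proof}

\begin{definition}\label{weight}
The weight of a chain $C$ is
$$
w(C)=\frac12\prod_{[i,j]\in C}\frac4{c_{ij}}\ \prod_{r:\ r-1,\,r+1\in T(C)}\Big(1+\frac{r^2}4\Big).
$$
For $i\leq j$, let $b_{ij}$ be the sum of the weights of all chains with last segment $[i,j]$. We also put $p_t=\prod_{r\leq t}r\big/\prod_{m\leq t}m$.
\end{definition}

\begin{proposition}\label{chit}
We have
$$
\chi_t=\frac1{p_t}\sum_{i\leq t}b_{it}\quad\text{for odd }t,\qquad
\chi_t=\frac2{p_t}\Big(1+\sum_{i\leq j<t}b_{ij}\Big)\quad\text{for even }t.
$$
\end{proposition}

\begin{proof}
By (A) we may integrate first along $\rho\mu$ and then over $\pi^{-1}(q)$. By Lemma \ref{strata} only admissible $I$ contribute. Let $T$ be the set of odd elements of such an $I$.

Suppose that $T\neq\emptyset$. The fiber of $\rho\mu$ over a point of $D_I^\circ$ is the fiber over the origin in the toric resolution of $X_T$. It is a union of torus orbits, and $\psi$ is constant on each of them. Only the fixed points have nonzero Euler characteristic, and they correspond to the chains $C$ with $T(C)=T$. Since $C$ has $|T|$ segments, the pair $(I,C)$ contributes
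\begin{equation}\label{pair}
t!\,2^{|I|-t}\prod_{r\in I}\frac2{r^2}\prod_{[i,j]\in C}\frac2{c_{ij}}
=\frac{t!}{2^t}\prod_{r\in I}\frac4{r^2}\prod_{[i,j]\in C}\frac4{c_{ij}}.
\end{equation}
Now fix $C$ and sum over $I$. A chain with last segment $[i,j]$ occurs exactly when $j=t$ if $t$ is odd, and exactly when $j<t$ if $t$ is even. The admissible sets with odd part $T(C)$ are obtained from $T(C)\cup\{r: r\leq t\}$ by deleting any collection of even numbers $r$ whose two neighbors both lie in $T(C)$. Deleting $r$ multiplies \eqref{pair} by $r^2/4$. Hence $C$ contributes $\kappa\,w(C)$ in total, where
$$
\kappa=2\cdot\frac{t!}{2^t}\prod_{r\leq t}\frac4{r^2}=
\begin{cases}1/p_t,&t\text{ odd},\\ 2/p_t,&t\text{ even}.\end{cases}
$$
The case $T=\emptyset$ occurs only for even $t$, with $I=\{r:r\leq t\}$. The fibers of $\rho\mu$ then have two points, so this case contributes $\kappa$.
\end{proof}

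\begin{lemma}\label{rec}
The numbers $b_{ij}$ are determined by $b_{ii}=1/i^2$ and, for $i<j$,
\begin{equation}\label{recursion}
c_{ij}\,b_{ij}=(i+1)^2\,b_{i+2,j}+(j-1)^2\,b_{i,j-2}+4\sum_{i<m\leq j}b_{mj}+4\sum_{i\leq m<j}b_{im}.
\end{equation}
\end{lemma}

\begin{proof}
The only chain that ends with $[i,i]$ has weight $2/c_{ii}=1/i^2$. For $i<j$, the segment before $[i,j]$ is either $[m,j]$ with $i<m\leq j$ or $[i,m]$ with $i\leq m<j$. Appending $[i,j]$ multiplies the weight by $4/c_{ij}$. There is an extra factor $1+(i+1)^2/4$ if the previous segment is $[i+2,j]$, and an extra factor $1+(j-1)^2/4$ if it is $[i,j-2]$. This gives \eqref{recursion}. As $c_{ij}>0$, it determines $b_{ij}$ by induction on $j-i$.
\end{proof}

\begin{example}
The recursion gives $b_{13}=\frac59$, $b_{35}=\frac{17}{225}$ and $b_{15}=\frac{94}{225}$. Thus $\chi_3=\frac32\big(\frac59+\frac19\big)=1$ and $\chi_5=\frac{15}8\big(\frac{94}{225}+\frac{17}{225}+\frac1{25}\big)=1$.
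\end{example}

\section{Evaluation of $\chi_t$.}\label{eval}

In this section we solve the recursion. We work in the ring $\Qq[\eps]/(\eps^2)$, and for $i\leq j$ we put
$$
P_{ij}=\frac{(i+1+\eps)(i+3+\eps)\cdots(j-1+\eps)}{(i+\eps)(i+2+\eps)\cdots(j+\eps)}.
$$
In particular, $P_{ii}=1/(i+\eps)$, and the constant term of $P_{1j}$ is $p_j$. Comparing neighboring products gives
\begin{align*}
P_{mj}&=(m+\eps)P_{mj}-(m-2+\eps)P_{m-2,j}&&(i<m\leq j),\\
P_{im}&=(m+2+\eps)P_{i,m+2}-(m+\eps)P_{im}&&(i\leq m<j).
\end{align*}
So the sums over $m$ telescope:
\begin{align}
\sum_{i<m\leq j}P_{mj}&=1-(i+\eps)P_{ij},\label{left}\\
\sum_{i\leq m<j}P_{im}&=(j+\eps)P_{ij}-1.\label{right}
\end{align}

\begin{proposition}\label{key}
The coefficient of $\eps$ in $P_{ij}$ is $-b_{ij}$.
\end{proposition}

\begin{proof}
This holds for $i=j$, since $P_{ii}=1/i-\eps/i^2$. The recursion \eqref{recursion} is $\Qq$-linear, so it remains to check that the $P_{ij}$ satisfy it. Let $i<j$. Since $\eps^2=0$, we have $r^2/(r+\eps)=r-\eps$, and therefore
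\begin{align*}
(i+1)^2P_{i+2,j}&=(i+\eps)(i+1-\eps)P_{ij}=(i^2+i+\eps)P_{ij},\\
(j-1)^2P_{i,j-2}&=(j+\eps)(j-1-\eps)P_{ij}=(j^2-j-\eps)P_{ij}.
\end{align*}
The sums \eqref{left} and \eqref{right} add up to $(j-i)P_{ij}$. So the right hand side of \eqref{recursion}, with $P$ in place of $b$, is
\[
\big((i^2+i+\eps)+(j^2-j-\eps)+4(j-i)\big)P_{ij}=c_{ij}P_{ij}.\qedhere
\]
\end{proof}

\begin{corollary}\label{pattern}
We have $\chi_t=1$ for odd $t$ and $\chi_t=2$ for even $t$.
\end{corollary}

\begin{proof}
Take $i=1$ in \eqref{left} and add $P_{1j}$ to get $\sum_{m\leq j}P_{mj}=1-\eps P_{1j}$. The coefficients of $\eps$ give
$$\sum_{m\leq j}b_{mj}=p_j.$$
By Proposition \ref{chit}, this is the claim for odd $t$. For even $t$, the constant term of \eqref{right} with $i=1$ and $j=t+1$ gives $1+\sum_{m<t}p_m=(t+1)p_{t+1}=p_t$. Hence
\[
\chi_t=\frac2{p_t}\Big(1+\sum_{j<t}p_j\Big)=2.\qedhere
\]
\end{proof}

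\section{Comparison with the complete intersection.}\label{global}

In this section we finish the proof by the double count of \cite[Section 7]{BW}.

\begin{lemma}\label{quadric}
A quadric of corank $t$ in $\Pp V$ has Euler characteristic $2n-2+\chi_t$.
\end{lemma}

\begin{proof}
Write its equation as $x_1x_2+\dots+x_{2s-1}x_{2s}$, with an additional term $x_{2s+1}^2$ if $t$ is odd. This form is invariant under a diagonal action of $\Cc^*$ with pairwise distinct weights, whose fixed points in $\Pp V$ are the $2n$ coordinate points. All of them lie on the quadric if $t$ is even, and all but one if $t$ is odd. Now apply (B) and Corollary \ref{pattern}.
\end{proof}

\begin{theorem}\label{main}
For every $n\geq 1$ and generic $W$, we have $\chi_{cst}(Z)=\chi(Y)$.
\end{theorem}

\begin{proof}
Apply (A) to the two projections of $H=\{(q,v)\in\Pp W\times\Pp V: q(v)=0\}$. The fiber over $v\in\Pp V$ is $\Pp^{n-1}$ if $v\in Y$ and $\Pp^{n-2}$ otherwise, so
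$$\chi(H)=2n(n-1)+\chi(Y).$$
The fiber over $q\in\Pp W$ is the quadric defined by $q$. By Lemma \ref{quadric}, and by (A) for $\widetilde Z\to\Pp W$,
$$\chi(H)=\int_{\Pp W}\big(2n-2+\chi_{\corank q}\big)\,d\chi=2n(n-1)+\chi_{cst}(Z).$$
The theorem follows.
\end{proof}

\section{Comments and open questions.}\label{comments}

The correction $\frac32(j-i)$ to the discrepancies was found in \cite{BW} by searching for values that produce the pattern of Corollary \ref{pattern}. In the proof above it enters only through the identity $c_{ij}=(i^2+i)+(j^2-j)+4(j-i)$.

\medskip
Logarithmic differentiation turns Proposition \ref{key} into
$$
b_{ij}=\frac{(i+1)(i+3)\cdots(j-1)}{i(i+2)\cdots j}\Big(\frac1i-\frac1{i+1}+\frac1{i+2}-\dots+\frac1j\Big).
$$
Up to normalization, this formula can also be extracted from \cite[Lemma 6.5 and Corollary 6.8]{BW}. Working with $P_{ij}$ is what lets us avoid these alternating sums.

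\medskip
The dimension of $W$ was used only in the proof of Theorem \ref{main}. For generic $W$ of dimension $d\geq1$, the same count gives $\chi_{cst}(Z)=\chi(Y)+2(d-n)$.

\medskip
Our argument discards all torus orbits of positive dimension, so it does not address the refinement to Hodge polynomials proposed in \cite[Section 8]{BW}. We also do not know whether $\eps$ has a geometric meaning.

\section{Appendix: the fan $\Sigma_T$.}\label{fan}

We recall the fan from the appendix of \cite{BW} and check the description used in Section \ref{resol}. For $i\in T$, let $e_i$ be the one-parameter subgroup of the torus of $X_T$ with weight $2$ on $x_i$, weight $1$ on $y$ and weight $0$ on the other coordinates. The cone of $X_T$ is spanned by the $e_i$, and its lattice is generated by the vectors $e_{[i,j]}=\frac12(e_i+e_j)$ for $i\leq j$ in $T$.

\medskip
If $|T|=1$, the fan $\Sigma_T$ is this cone. Otherwise, the vector $e_{[\min T,\max T]}$ cuts the cone into two halves, namely its joins with the facets given by $T\setminus\{\min T\}$ and $T\setminus\{\max T\}$. The fan $\Sigma_T$ is obtained by subdividing these two facets recursively and taking the joins.

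\medskip
Chains obey the same recursion. For $|T|>1$, a chain with endpoint set $T$ is a chain with endpoint set $T\setminus\{\min T\}$ or $T\setminus\{\max T\}$, followed by $[\min T,\max T]$. So the maximal cones of $\Sigma_T$ are spanned by the sets $\{e_{[i,j]}:[i,j]\in C\}$ with $T(C)=T$. Every nested family of segments with endpoints in $T$ extends to such a chain, so the cones of $\Sigma_T$ correspond to the nested families. It follows that $\Sigma_T$ restricts to $\Sigma_{T'}$ on the face given by $T'\subset T$. Thus the two halves agree at each stage of the recursion, and the local resolutions glue to a toroidal morphism $\mu$, see \cite{KKMS}.

\medskip
Finally, the differences of consecutive generators along a chain are the vectors $\pm\frac12(e_i-e_j)$, one for each pair of consecutive elements $i,j$ of $T$. Together with the first generator $e_m$ they form a basis of the lattice, so $\Sigma_T$ is smooth.

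\end{document}
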